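# A short proof of the Loewner–Kufarev energy duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viklund and Wang proved that the Dirichlet energy of the winding function of a chord-arc foliation is 16 times the Loewner–Kufarev energy of its driving measure. We give a short proof. Up to constant factors, the two energies are the least squared norms of solutions of two linear systems with the same Gram matrix and the same right-hand side. This gives a duality for every Loewner chain, with no assumption on the boundaries of its domains. We deduce both the theorem of Viklund and Wang and their result that finite-energy measures generate foliations by Weil–Petersson quasicircles.

## 1. Introduction

### 1.1. Setting

The definitions are those of [VW]. Let $\mathbb D$ be the unit disc and $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *driving measure* is a measure $\rho=\rho_t(d\theta)\,dt$ on $\mathbb T\times\mathbb R$, where $(\rho_t)$ is a measurable family of probability measures. Put
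$$
A(w,\theta)=\frac{e^{i\theta}+w}{e^{i\theta}-w},\qquad P=\operatorname{Re}A,\qquad H_t(w)=\int_{\mathbb T}A(w,\theta)\,d\rho_t(\theta).
$$
The *Loewner chain* of $\rho$ (see [P1, Ch. 6]) consists of conformal maps $f_t:\mathbb D\to D_t$, $t\in\mathbb R$, onto decreasing domains, with $f_t(0)=0$ and $f_t'(0)=e^{-t}$. The map $(t,w)\mapsto f_t(w)$ is continuous, and the inverses $g_t=f_t^{-1}$ solve the Loewner–Kufarev equation
$$
g_t(z)-g_s(z)=\int_s^t g_r(z)\,H_r(g_r(z))\,dr\qquad(s<t,\ z\in D_t).\tag{1}
$$
Here $|g_r(z)|\le|g_t(z)|<1$ by the Schwarz lemma. By Koebe's theorem, $D_t$ contains the disc $B(0,e^{-t}/4)$.

The *Loewner–Kufarev energy*, introduced in [APW], is
$$
S(\rho)=\int_{\mathbb R}L(\rho_t)\,dt,\qquad L(\rho_t)=\frac12\int_{\mathbb T}\nu_t'(\theta)^2\,d\theta .
$$
The formula for $L$ applies if $\rho_t=\nu_t^2\,d\theta$ with $0\le\nu_t\in W^{1,2}(\mathbb T)$; otherwise $L(\rho_t)=\infty$. The *Dirichlet energy* of a real function $\psi\in W^{1,2}_{\rm loc}(\mathbb C)$ is
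$$
\mathcal D(\psi)=\frac1\pi\int_{\mathbb C}|\nabla\psi|^2 .
$$

We say that $\rho$ *generates a foliation* if:

- each *leaf* $\gamma_t=\partial D_t$ is a chord-arc Jordan curve;
- the leaves can be parametrized by $\mathbb T$ so that $t\mapsto\gamma_t$ is continuous in the supremum norm;
- $\bigcap_tD_t=\{0\}$.

For any Loewner chain, define a harmonic function on $D_t$ by
$$
\vartheta_t(z)=\arg\frac{zg_t'(z)}{g_t(z)},\qquad\vartheta_t(0)=0 .
$$
The *winding function* $\varphi$ of a foliation is defined arclength-a.e. on each leaf $\gamma_t$ as the non-tangential limit of $\vartheta_t$. Here $w\to x\in\gamma_t$ *non-tangentially* if $w\in D_t$ and $\operatorname{dist}(w,\gamma_t)\ge c|w-x|$ for a fixed $c>0$.

Write $[\psi]_B$ for the mean of $\psi$ over a disc $B$, and put $\psi^*(x)=\lim_{r\to0}[\psi]_{B(x,r)}$ where the limit exists. An *extension* of $\varphi$ is a function $\psi\in W^{1,2}_{\rm loc}(\mathbb C)$ with $\psi^*=\varphi$ arclength-a.e. on every leaf. One sets $\mathcal D(\varphi)=\mathcal D(\psi)$, or $\mathcal D(\varphi)=\infty$ if there is no extension.

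A *Weil–Petersson quasicircle* is a Jordan curve whose interior Riemann map $f$ satisfies $f''/f'\in L^2(\mathbb D)$; see [TT].

### 1.2. Previous results

The main theorem of Viklund and Wang and its companion are the following.

**Theorem 1** (energy duality, [VW, Theorem 1.2]). *Suppose that $\rho$ generates a foliation. Then the winding function $\varphi$ has at most one extension. Moreover $\mathcal D(\varphi)<\infty$ if and only if $S(\rho)<\infty$, and*
$$\mathcal D(\varphi)=16\,S(\rho).$$

**Theorem 2** ([VW, Theorem 1.1]). *If $S(\rho)<\infty$, then $\rho$ generates a foliation, and every leaf is a Weil–Petersson quasicircle.*

The proof in [VW, §§3–7] has four stages.

1. For a foliation of the disc, Hadamard's variational formula is used to construct an isometry from $W_0^{1,2}(\mathbb D)$ onto $L^2(2\rho)$, and an integral formula is proved for its inverse. This extends work of Hedenmalm and Nieminen [HN] in the smooth case.
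2. Duality is proved separately for smooth measures. The disc case of Theorem 2 is deduced using a two-step approximation, the Grunsky inequality, the Ahlfors–Weill theorem and exponential integrability of Dirichlet functions.
3. Duality in the disc is then proved in general, using Jonsson–Wallin trace theory and a bootstrap in Hardy spaces.
4. A limiting argument passes from the disc to the plane.

Recently Lawler, Viklund, Wang and Wolfram [LVWW] used Brownian loop and bubble measures to give a new proof of a consequence of Theorem 1, the identity relating the Loewner energy of a curve to the energy of its foliation by equipotentials. I know of no proof of Theorem 1 itself other than the original one.

### 1.3. What is new

Let $\mathcal E=\{\psi\in W^{1,2}_{\rm loc}(\mathbb C):\mathcal D(\psi)<\infty\}$, and let $\mathcal E_t\subset\mathcal E$ be the completion of $C_c^\infty(D_t)$ in the Dirichlet norm. The *harmonic part* $\psi_t$ of $\psi\in\mathcal E$ is the unique function that is harmonic in $D_t$ and satisfies $\psi-\psi_t\in\mathcal E_t$ (see §2.1). Unlike boundary values, harmonic parts make sense for arbitrary domains $D_t$.

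**Theorem 3.** *For every driving measure $\rho$,*
$$
16\,S(\rho)=\min\{\mathcal D(\psi):\ \psi\in\mathcal E,\ \ \psi_t=\vartheta_t\text{ in }D_t\text{ for all }t\in\mathbb R\},
$$
*where $\min\emptyset=\infty$.*

The new contributions are this theorem and the resulting proofs of Theorems 1 and 2. Section 2 proves Theorem 3 directly in the plane, in both directions at once, by computations at interior points only. Section 3 deduces Theorem 1 using Poincaré's inequality. Section 4, which is not needed for Theorem 1, deduces Theorem 2. Thus the regularity of the leaves becomes a consequence of the general duality.

From [HN] and [VW] we keep the idea that Hadamard's formula links the Dirichlet space to an $L^2$ space. We do not need the isometry and its inverse, the smooth case and the other tools of stage 2, the trace theory, the bootstrap, or the passage from the disc to the plane.

No result of [VW] is assumed. Besides textbook analysis and conformal mapping, we use only the classical facts (C1)–(C4) about chord-arc curves, which are stated where they are needed.

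## 2. Duality for every Loewner chain

### 2.1. Harmonic parts

Put
$$
\langle\psi,\chi\rangle=\frac1{2\pi}\int_{\mathbb C}\nabla\psi\cdot\nabla\chi,\qquad\text{so that}\quad\|\psi\|^2=\tfrac12\mathcal D(\psi).
$$
The space $\mathcal E/\mathbb R$ of functions modulo constants is a Hilbert space.

Composition with $f_t$ identifies $\mathcal E_t$ with $W_0^{1,2}(\mathbb D)$. So Poincaré's inequality in $\mathbb D$ bounds the $L^2$ norm of $v\in C_c^\infty(D_t)$ on a small disc about $0$ by a constant times $\|v\|$. Poincaré's inequality on larger discs then gives such a bound on every disc in $\mathbb C$. Hence, even if $D_t$ is unbounded, $\mathcal E_t$ is a subspace of $\mathcal E$ whose elements vanish a.e. outside $D_t$.

By Weyl's lemma, a function in $\mathcal E$ is harmonic in $D_t$ exactly when it is orthogonal to $\mathcal E_t$. So $\psi-\psi_t$ is the orthogonal projection of $\psi$ on $\mathcal E_t$. In particular $\|\psi_t\|\le\|\psi\|$, and $\psi_t=\psi$ a.e. outside $D_t$.

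### 2.2. Two families with the same Gram matrix

An *index* is a triple $a=(s,t,z)$ with $s<t$ and $z\in D_t$. Define $p_a\in L^2(\rho)$ by
$$
p_a(\theta,r)=P(g_r(z),\theta)\quad\text{if }s\le r<t,\qquad p_a(\theta,r)=0\quad\text{otherwise}.
$$
Both $p_a$ and $\partial_\theta p_a$ are bounded. Let $G_t(z,w)$ be the Green function of $D_t$, with singularity $-\log|z-w|$. The difference $G_s-G_t$ extends across the diagonal and is harmonic on $D_t$ in each variable.

The next two formulas appear in [VW, Lemmas 3.1 and 6.3]. The first is Hadamard's formula.

**Lemma 4.** *For $s<t$ and $z,w\in D_t$,*
$$
(G_s-G_t)(z,w)=\int p_{s,t,z}\,p_{s,t,w}\,d\rho,\tag{2}
$$
$$
\vartheta_t(z)-\vartheta_s(z)=\int\partial_\theta p_{s,t,z}\,d\rho .\tag{3}
$$

*Proof.* By continuity it suffices to prove (2) for $z\ne w$. We have $G_r(z,w)=G_{\mathbb D}(g_r(z),g_r(w))$. By (1), the two points move along the $\rho_r$-average of the vector fields $V_\theta(\xi)=\xi A(\xi,\theta)$. So we must show that the derivative of $G_{\mathbb D}(\xi,\eta)$ along $V_\theta$ is $-P(\xi,\theta)P(\eta,\theta)$.

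In the half-plane coordinates $\alpha=A(\xi,\theta)$, $\beta=A(\eta,\theta)$, we have $G_{\mathbb D}=\log|\alpha+\bar\beta|-\log|\alpha-\beta|$. Since $\xi\,\partial_\xi A=(A^2-1)/2$, the flow of $V_\theta$ is $\dot\alpha=(\alpha^3-\alpha)/2$, $\dot\beta=(\beta^3-\beta)/2$. Therefore
$$
\dot G_{\mathbb D}=\tfrac12\operatorname{Re}\big[(\alpha^2-\alpha\bar\beta+\bar\beta^2)-(\alpha^2+\alpha\beta+\beta^2)\big]=-\operatorname{Re}\alpha\,\operatorname{Re}\beta ,
$$
which proves (2).

The integrand in (1) is holomorphic and locally bounded in $z$, uniformly in $r\in[s,t]$, so we may differentiate (1) in $z$. This gives $\partial_r\log(zg_r'/g_r)=g_rH_r'(g_r)$. Since $A$ depends only on $\xi e^{-i\theta}$, we have $\operatorname{Im}(\xi\,\partial_\xi A)=\partial_\theta P$. Taking imaginary parts and integrating in $r$ gives (3). ∎

**Lemma 5.** *For each index $a=(s,t,z)$ there is $k_a\in\mathcal E_s$ such that*
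$$
\langle\psi,k_a\rangle=\psi_t(z)-\psi_s(z)\qquad(\psi\in\mathcal E).\tag{4}
$$
*For all indices $a,b$,*
$$
\langle k_a,k_b\rangle=\int p_a\,p_b\,d\rho .\tag{5}
$$

*Proof.* Let $\mu$ be a smooth probability density, radial about $z$ and supported in a small closed disc about $z$ in $D_t$. For $r\in\{s,t\}$, let $U_r=\int G_r(\cdot,w)\mu(w)\,d^2w$. This is the solution in $\mathcal E_r$ of $-\Delta U_r=2\pi\mu$ on $D_r$. By orthogonality and the mean value property,
$$
\langle\psi,U_r\rangle=\langle\psi-\psi_r,U_r\rangle=\int(\psi-\psi_r)\mu=\int\psi\mu-\psi_r(z).
$$
Thus $k_a=U_s-U_t$ satisfies (4). The mean value property also gives $k_a=(G_s-G_t)(z,\cdot)$ in $D_t$. In particular $k_a$ is harmonic in $D_t$.

Both $k_a$ and $p_a$ are additive under subdivision of the interval $[s,t)$. So it suffices to check (5) when the intervals of $a$ and $b=(s',t',w)$ are disjoint or equal.

If they are disjoint, say $t\le s'$, then $k_a$ is harmonic in $D_{s'}$ and $k_b\in\mathcal E_{s'}$. Both sides of (5) vanish.

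If they are equal, use $(k_a)_t=k_a$ and $(k_a)_s=0$. By (4), $\langle k_a,k_b\rangle=k_a(w)=(G_s-G_t)(z,w)$, and (5) is (2). ∎

### 2.3. Proof of Theorem 3

For $a=(s,t,z)$ put $m_a=\vartheta_t(z)-\vartheta_s(z)$. Consider two systems of linear equations, with unknowns $\psi\in\mathcal E/\mathbb R$ and $u\in L^2(\rho)$:
$$
\text{(I)}\quad\langle\psi,k_a\rangle=m_a\ \text{ for all }a;\qquad\qquad\text{(II)}\quad\int u\,p_a\,d\rho=m_a\ \text{ for all }a .
$$
By the Riesz representation theorem, a system $\langle x,x_a\rangle=m_a$ in a real Hilbert space has a solution of norm at most $M$ if and only if
$$
\Big(\sum_ac_am_a\Big)^2\le M^2\sum_{a,b}c_ac_b\langle x_a,x_b\rangle
$$
for all finitely supported real families $(c_a)$. This classical criterion involves only the numbers $m_a$ and the Gram matrix. By (5), **(I) is solvable if and only if (II) is, and the least norms of their solutions are attained and equal.** It remains to identify the solutions.

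**System (I).** By (4), it says that $\psi_t-\vartheta_t=\psi_s-\vartheta_s$ in $D_t$ whenever $s<t$. Equivalently, the functions $\psi_s-\vartheta_s$ are the restrictions of one harmonic function $h$ on $\bigcup_sD_s=\mathbb C$.

To see that $h$ is constant, let $s\to-\infty$. Since $|\nabla\psi_s|^2$ is subharmonic in $D_s$,
$$
|\nabla\psi_s(z)|^2\le\frac{\mathcal D(\psi)}{\operatorname{dist}(z,\partial D_s)^2}\longrightarrow0 .
$$
The function $e^{-s}g_s(z)/z$ equals $1$ at $0$, and by the Schwarz lemma it is bounded by $4$ on $B(0,e^{-s}/4)$. So it tends to $1$ locally uniformly, and hence $\nabla\vartheta_s(z)\to0$. Therefore $\nabla h=0$.

Adding a constant to $\psi$ adds the same constant to every $\psi_t$. So the solutions of (I) are exactly the classes of the functions $\psi\in\mathcal E$ with $\psi_t=\vartheta_t$ in $D_t$ for all $t$.

**System (II).** Write $u_r=u(\cdot,r)$, which lies in $L^2(\rho_r)$ for a.e. $r$. By (3), the system says that $\int_s^tF_r(g_r(z))\,dr=0$ for every index $(s,t,z)$, where
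$$
F_r(\xi)=\int_{\mathbb T}\big(u_r(\theta)P(\xi,\theta)-\partial_\theta P(\xi,\theta)\big)\,d\rho_r(\theta).
$$
Differentiate in $t$, for $z$ in a countable dense subset of $\mathbb C$. We find that, for a.e. $r$, the continuous function $F_r$ vanishes on a dense subset of $\mathbb D$, hence everywhere. But $F_r/2\pi$ is the Poisson integral of the distribution $u_r\rho_r+\partial_\theta\rho_r$. So (II) is equivalent to
$$
\partial_\theta\rho_r=-u_r\rho_r\quad\text{as distributions on }\mathbb T,\text{ for a.e. }r.\tag{6}
$$

Suppose that (6) holds at time $r$, with $u_r\in L^2(\rho_r)$. Then $\partial_\theta\rho_r$ is a finite measure, so $\rho_r$ has a density $\nu_r^2$, with $\nu_r\ge0$. Next, $(\nu_r^2)'=-u_r\nu_r^2$ is integrable, so this density is absolutely continuous. For $\varepsilon>0$,
$$
\Big|\Big(\sqrt{\nu_r^2+\varepsilon}\Big)'\Big|\le\tfrac12|u_r|\,\nu_r\in L^2(\mathbb T).
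$$
Letting $\varepsilon\to0$ shows that $\nu_r\in W^{1,2}(\mathbb T)$.

For such densities, (6) says precisely that $u_r=-2\nu_r'/\nu_r$ a.e. on $\{\nu_r>0\}$. Since $\nu_r'=0$ a.e. on $\{\nu_r=0\}$, this function satisfies
$$
\int u_r^2\,d\rho_r=4\int(\nu_r')^2\,d\theta=8L(\rho_r).
$$
So a solution of (II) has squared norm $8S(\rho)$, and can exist only if $S(\rho)<\infty$. Conversely, if $S(\rho)<\infty$, then $u=-2\nu'/\nu$ is a solution. It is jointly measurable because $\nu^2$ and $\nu'$ are limits of difference quotients.

Comparing (I) with (II) gives $\min\frac12\mathcal D(\psi)=8S(\rho)$, where both sides may be infinite. ∎

## 3. Boundary values: proof of Theorem 1

If $\gamma_t$ is a chord-arc Jordan curve, then $D_t$ is its interior and the following classical facts hold; see [JK] and [P3, Chs. 5–7].

- **(C1)** There is $c>0$ such that, for all $x\in\gamma_t$ and all small $r$, each of the sets $B(x,r)\cap D_t$ and $B(x,r)\setminus D_t$ contains a disc of radius $cr$.
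- **(C2)** The map $f_t$ extends to a homeomorphism of the closures. This homeomorphism and its inverse preserve non-tangential approach and boundary sets of zero length.
- **(C3)** The function $\log f_t'$ belongs to the Hardy space $H^2$ (even to BMOA).

We also use a consequence of Poincaré's inequality in the plane. Let $\chi\in\mathcal E$, let $x\in\mathbb C$ be any point, and fix $c>0$. For every disc $B\subset B(x,r)$ of radius at least $cr$,
$$
\big|[\chi]_B-[\chi]_{B(x,r)}\big|^2\le\frac1{\pi c^2r^2}\int_{B(x,r)}\big|\chi-[\chi]_{B(x,r)}\big|^2\le\frac C{c^2}\int_{B(x,r)}|\nabla\chi|^2\xrightarrow[r\to0]{}0 .\tag{7}
$$

Comparisons of the kind in part (a) below also appear in [VW1, Appendix A] and [WZ, Appendix A]. It is important here that (a) holds at every point.

**Lemma 6.** *Let $\gamma_t$ be a chord-arc Jordan curve and let $\psi\in\mathcal E$.*

*(a) At every $x\in\gamma_t$, the limit $\psi^*(x)$ exists if and only if $\psi_t$ has a non-tangential limit at $x$. In that case the two limits are equal.*

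*(b) $\psi^*=\varphi$ arclength-a.e. on $\gamma_t$ if and only if $\psi_t=\vartheta_t$ in $D_t$.*

*Proof.* (a) The function $\psi-\psi_t$ vanishes a.e. on the exterior discs given by (C1). So its mean over $B(x,r)$ tends to $0$, by (7). Now apply (7) to $\psi_t$ and use the mean value property. For each fixed $c'>0$ we obtain
$$
\psi_t(w)-[\psi]_{B(x,r)}\longrightarrow0\qquad(r\to0),
$$
uniformly over the points $w$ with $B(w,c'r)\subset B(x,r)\cap D_t$.

If $\psi^*(x)$ exists and $w\to x$ non-tangentially, take $r=2|w-x|$ to get $\psi_t(w)\to\psi^*(x)$. For the converse, take for $w$ the centres of the interior discs in (C1), which tend to $x$ non-tangentially.

(b) The harmonic function $\psi_t\circ f_t$ has finite Dirichlet integral, so it lies in the harmonic Hardy space $h^2(\mathbb D)$. So does $\vartheta_t(f_t(w))=\arg(f_t(w)/w)-\arg f_t'(w)$, by (C2) and (C3). Functions in $h^2$ have non-tangential limits a.e. and are determined by them. By (C2), it follows that $\psi_t=\vartheta_t$ in $D_t$ exactly when their non-tangential limits agree arclength-a.e. on $\gamma_t$. Now apply (a). ∎

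**Proof of Theorem 1.** By Lemma 6(b), the extensions of $\varphi$ with finite energy are exactly the functions over which the minimum in Theorem 3 is taken. So it only remains to show that $\varphi$ has at most one extension.

Every $x\ne0$ lies on a leaf. Otherwise the winding number of $\gamma_t$ about $x$ would be continuous in $t$, hence constant. This is impossible, because $x\in D_t$ for very negative $t$ and $x\notin D_t$ for large $t$.

Let $\psi$ be an extension and let $x\in\gamma_t$. Multiply $\psi$ by a smooth compactly supported function equal to $1$ near $\overline{D_t}$. The product lies in $\mathcal E$, and by Lemma 6(b) its harmonic part is $\vartheta_t$ in $D_t$. By Lemma 6(a), if $\psi^*(x)$ exists, then it is the non-tangential limit of $\vartheta_t$ at $x$. This limit does not depend on $\psi$. Since $\psi=\psi^*$ Lebesgue-a.e., the extension is unique. ∎

**Remark.** The proof shows more. If an extension exists, then the non-tangential limits defining $\varphi$ exist at Lebesgue-a.e. point of the plane and equal the extension there. So the winding function is itself a Sobolev function. This does not follow merely from its being defined a.e. on each leaf; see [VW, §2.3].

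## 4. Regularity of the leaves: proof of Theorem 2

We use one more classical fact.

- **(C4)** Every Weil–Petersson quasicircle is chord-arc. Indeed, the Dirichlet space is contained in VMOA, and a Jordan curve with $\log f'\in\mathrm{VMOA}$ is asymptotically smooth, hence chord-arc [P2].

Assume that $S=S(\rho)<\infty$. By Theorem 3 there is $\psi\in\mathcal E$ with $\mathcal D(\psi)=16S$ and $\psi_t=\vartheta_t$ in $D_t$ for all $t$.

**Step 1: the domains are bounded and shrink to $0$.** This step is a variant of [VW, Lemma 4.2]. Since $\int\nu_r^2=1$, the Cauchy–Schwarz inequality gives
$$
(2\pi)^{-1/2}\le\max\nu_r\le\min\nu_r+\sqrt{4\pi L(\rho_r)} .
$$
Hence $\operatorname{Re}H_r\ge2\pi\min\nu_r^2\ge\frac12-8\pi^2L(\rho_r)$. Integrating $\partial_r\log|g_r|=\operatorname{Re}H_r(g_r)$ yields
$$
|g_s(z)|\le e^{8\pi^2S-(t-s)/2}\qquad(s<t,\ z\in D_t).
$$
Fixing $t$ and taking $s$ very negative shows that $D_t$ lies in the image under $f_s$ of a compact subset of $\mathbb D$. So $D_t$ is bounded. Fixing $s$ and letting $t\to\infty$ shows that $\bigcap_tD_t=\{0\}$.

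**Step 2: continuity of the leaves and the Weil–Petersson condition.** Let
$$
\Phi_t(w)=\log\frac{wf_t'(w)}{f_t(w)}=\sum_{n\ge1}b_nw^n .
$$
Since $\operatorname{Im}\Phi_t=-\vartheta_t\circ f_t=-\psi_t\circ f_t$,
$$
\sum_{n\ge1}n|b_n|^2=\frac1\pi\int_{\mathbb D}|\Phi_t'|^2\le\mathcal D(\psi_t)\le16S .\tag{8}
$$
By Cauchy–Schwarz,
$$
|\Phi_t(w)|\le\Big(16S\log\frac1{1-|w|^2}\Big)^{1/2}\le8S+\frac12\log\frac1{1-|w|}.
$$
Fix $t_0$ and choose $R$ with $D_{t_0}\subset B(0,R)$. For $t\ge t_0$ the Schwarz lemma gives $|f_t(w)/w|\le R$, so
$$
|f_t'(w)|\le R\,e^{8S}(1-|w|)^{-1/2}.
$$
This bound is integrable along radii. Hence $f_t(rw)$ converges as $r\uparrow1$, uniformly in $t\ge t_0$ and $w\in\overline{\mathbb D}$. So $f_t(w)$ extends continuously to $\mathbb R\times\overline{\mathbb D}$, and the parametrizations $\theta\mapsto f_t(e^{i\theta})$ of the curves $\gamma_t$ depend continuously on $t$ in the supremum norm.

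Moreover $f_t'\in L^2(\mathbb D)$, because $D_t$ has finite area, and $|f_t|$ is bounded below on $\{|w|\ge1/2\}$. So the holomorphic function $f_t'/f_t-1/w$ is in $L^2(\mathbb D)$. By (8),
$$
\frac{f_t''}{f_t'}=\Phi_t'+\frac{f_t'}{f_t}-\frac1w\in L^2(\mathbb D).\tag{9}
$$

**Step 3: the leaves are Jordan curves.** Fix $t$ and write $f=f_t$. We show that $\vartheta_t$ determines the direction in which the image of a radius approaches its endpoint, and that (7) allows only one such direction at each scale.

By (9) and the sub-mean value inequality,
$$
\varepsilon=\varepsilon(r):=\sup_{r\le|\xi|<1}(1-|\xi|)\left|\frac{f''(\xi)}{f'(\xi)}\right|\longrightarrow0\qquad(r\uparrow1).
$$
Let $|\zeta|=1$, $x=f(\zeta)$ and $w=f(r\zeta)$. Integrating $f''/f'$ along the radius and exponentiating gives
$$
\left|\frac{f'(y\zeta)}{f'(r\zeta)}-1\right|\le\Big(\frac{1-r}{1-y}\Big)^{\varepsilon}-1\qquad(r\le y<1).
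$$
For $\varepsilon<1$, the mean of the right side over $y\in[r,1)$ is $\varepsilon/(1-\varepsilon)$. We obtain the classical Visser–Ostrowski relation
$$
x-w=(1-r)\,\zeta f'(r\zeta)\,(1+o(1))\qquad(r\uparrow1).
$$
Koebe's theorem gives $\operatorname{dist}(w,\gamma_t)\ge\frac14(1-r)|f'(r\zeta)|$. Also $r\zeta f'(r\zeta)/w$ has argument $-\vartheta_t(w)$, and $w\to x\neq0$. Therefore, for $r$ near $1$,
$$
\operatorname{dist}(w,\gamma_t)\ge\frac{|x-w|}5,\qquad\frac{x-w}{|x-w|}=\frac x{|x|}\,e^{-i\vartheta_t(w)}+o(1).\tag{10}
$$

Now suppose that $f(\zeta_1)=f(\zeta_2)=x$ with $|\zeta_1|=|\zeta_2|=1$. For small $\delta>0$ choose $w_j=f(r_j\zeta_j)$ with $|x-w_j|=\delta$. Then $r_j\to1$ as $\delta\to0$. By the first part of (10), both discs $B(w_j,\delta/5)$ lie in $D_t\cap B(x,2\delta)$. The mean of $\psi_t$ over $B(w_j,\delta/5)$ is $\vartheta_t(w_j)$, so (7) gives
$$
\vartheta_t(w_1)-\vartheta_t(w_2)\longrightarrow0 .
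$$
The second part of (10) now gives $|w_1-w_2|=o(\delta)$. Since $|g_t|<1$ on $B(w_1,\delta/5)$, the Schwarz lemma yields
$$
|r_1\zeta_1-r_2\zeta_2|=|g_t(w_1)-g_t(w_2)|\le\frac{10\,|w_1-w_2|}{\delta}\longrightarrow0 .
$$
Hence $\zeta_1=\zeta_2$, and $\gamma_t$ is a Jordan curve.

By (9), $\gamma_t$ is a Weil–Petersson quasicircle, and by (C4) it is chord-arc. Steps 1 and 2 give the other two conditions in the definition of a foliation. ∎

## References

[APW] M. Ang, M. Park and Y. Wang, *Large deviations of radial SLE$_\infty$*, Electron. J. Probab. 25 (2020).

[HN] H. Hedenmalm and P. J. Nieminen, *The Gaussian free field and Hadamard's variational formula*, Probab. Theory Related Fields 159 (2014), 61–73.

[JK] D. Jerison and C. Kenig, *Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains*, Math. Scand. 50 (1982), 221–247.

[LVWW] G. F. Lawler, F. Viklund, Y. Wang and C. Wolfram, *The Brownian bubble tea*, arXiv:2610.17990 (2026).

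[P1] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.

[P2] Ch. Pommerenke, *On univalent functions, Bloch functions and VMOA*, Math. Ann. 236 (1978), 199–208.

[P3] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[TT] L. A. Takhtajan and L.-P. Teo, *Weil–Petersson metric on the universal Teichmüller space*, Mem. Amer. Math. Soc. 183 (2006), no. 861.

[VW] F. Viklund and Y. Wang, *The Loewner–Kufarev energy and foliations by Weil–Petersson quasicircles*, Proc. Lond. Math. Soc. 128 (2024); arXiv:2012.05771.

[VW1] F. Viklund and Y. Wang, *Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines*, Geom. Funct. Anal. 30 (2020), 289–321.

[WZ] H. Wei and M. Zinsmeister, *Fractional Besov–Sobolev spaces on chord-arc curves*, arXiv:2601.01348 (2026).
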